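\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{nolistsep}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of balanced supersaturation\\ for coplanar sets in $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Nie, Yu and Zhang proved the balanced supersaturation conjecture of Balogh and
Luo, and with it determined, up to a polylogarithmic factor, the size of the largest
general position set in a random subset of $\F_q^d$. We give a short, elementary proof
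of their theorem in a stronger form: any $n\ge C(d)\,q$ points of $\F_q^d$ contain
$\Omega(n^{d+1}/q)$ coplanar $(d+1)$-sets such that no $d$ points lie in more than $n/q$
of them. The main step is to resample one point of a random $d$-tuple while keeping a
flat through that point fixed.
\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and let $q$ be a prime power. A \textit{$k$-flat} is an affine
subspace of $\F_q^d$ of dimension $k$, and a \textit{hyperplane} is a $(d-1)$-flat. A
$(d+1)$-set is \textit{coplanar} if some hyperplane contains it. A point set is in
\textit{general position} if each of its subsets of size at most $d+1$ is affinely
independent. Questions about such sets go back to the no-three-in-line problem of
Dudeney~\cite{Dudeney}. In $\F_q^d$ the largest ones have size $\Theta(q)$, the lower
bound being given by Erd\H{o}s's moment curve construction~\cite{Roth}.

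The random version of the problem concerns $\alpha(\F_q^d,p)$, the size of the largest
general position subset of a random set that contains each point of $\F_q^d$
independently with probability $p$. Roche-Newton and Warren~\cite{RW} and Bhowmick and
Roche-Newton~\cite{BR} studied the plane. Chen, Liu, Nie and Zeng~\cite{CLNZ} found
$\alpha(\F_q^2,p)$ up to a polylogarithmic factor for all $p$, and Balogh and
Luo~\cite{BL} did the same for $d=3$.

The upper bounds in these papers come from hypergraph containers~\cite{BMS,ST}. The
input to that method is a \textit{balanced supersaturation} theorem, which supplies many
coplanar sets, not too many of which pass through any given points. For a family $\cS$,
let $\Delta_j(\cS)$ be the largest number of members of $\cS$ containing a common
$j$-set. Balogh and Luo conjectured the following statement, and Chen, Nie, Yu and Zhang
proved it.

\begin{theorem}[{\cite[Theorem 1.1]{CNYZ}}]\label{thm:main}
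For every $d\ge2$ there is $C>0$ with the following property. For all sufficiently large
$q$, every $X\subseteq\F_q^d$ of size $n\ge Cq$ contains a family $\cS$ of coplanar
$(d+1)$-sets with
\begin{enumerate}[label=\rm(\roman*)]
\item $|\cS|\ge \frac1C\, n^{d+1}q^{-1}$;
\item $\Delta_j(\cS)\le Cn^{d+1-j}q^{-\frac{d+1-j}{d}}$ for $1\le j\le d+1$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We deduce
it from a stronger result with a single degree condition.

\begin{theorem}\label{thm:strong}
For every $d\ge2$ there is $C>0$ with the following property. For all $q$, every
$X\subseteq\F_q^d$ of size $n\ge Cq$ contains a family $\cS$ of coplanar $(d+1)$-sets with
\[
|\cS|\;\ge\;\frac{n^{d+1}}{Cq}\qquad\text{and}\qquad \Delta_d(\cS)\;\le\;\frac nq .
\]
\end{theorem}

For $d=2$ this is known up to constants~\cite{CLNZ}. For $d\ge3$ the corresponding bound
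in~\cite{BL,CNYZ} is $\Delta_d(\cS)=O(nq^{-1/d})$.

Balogh and Luo~\cite[Claim 3]{BL} showed by a standard container argument that
Theorem~\ref{thm:main} implies the next theorem. This is how it is obtained
in~\cite{CNYZ}, and we make no change to that step.

\begin{theorem}[\cite{BL,CNYZ}]\label{thm:random}
For every $d\ge2$ there is $K>0$ such that, with probability tending to $1$ as
$q\to\infty$,
\[
\alpha(\F_q^d,p)=
\begin{cases}
\Theta(pq^d), & \omega(q^{-d})\le p\le o(q^{-d+1/d}),\\
q^{1/d}(\log q)^{O(1)}, & q^{-d+1/d}/\log q\le p\le Kq^{-1+1/d}\log^2q,\\
\Theta(pq), & Kq^{-1+1/d}\log^2q\le p\le1.
\end{cases}
\]
\end{theorem}

The proof in~\cite{CNYZ} sorts flats by dimension and density. It then treats high and
low densities separately, and repairs degenerate configurations by a sequence of
``support-enlarging substitutions''. These run along auxiliary graphs built from tight
Hamiltonian cycles. We show instead that a random configuration needs no repair with
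probability bounded away from zero. Our proof uses nothing beyond affine coordinates,
the union bound and Jensen's inequality.

Several ingredients come from the earlier papers. Critical coplanar sets were introduced
in~\cite{CLNZ}. The initial case distinction, Lemma~\ref{lem:rich}, and the idea of
sampling from a flat at a rate inversely proportional to its number of points are
from~\cite{BL}, and were carried to all dimensions in~\cite{CNYZ}. The plan of spreading
the support of a point through overlapping balanced flats is from~\cite{CNYZ}. The new
step, Lemma~\ref{lem:resample}, is an averaged replacement for the substitutions used
there; a related count for a line inside a plane occurs in~\cite[Subcase 2.1]{BL}.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:outline} explains the idea.
We prove the resampling lemma in Section~\ref{sec:resample} and apply it in
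Section~\ref{sec:random}. Theorems~\ref{thm:main} and~\ref{thm:strong} are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains two remarks.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}

Throughout, $X\subseteq\F_q^d$ has size $n\ge Cq$, and
\[
\eps=2^{-d^2-2},\qquad \eta=\frac{\eps}{2d^3},\qquad C=\eta^{-d},\qquad
\lambda=\Bigl\lceil\frac{\eps n}{2q}\Bigr\rceil .
\]
These choices give
\begin{equation}\label{eq:constants}
\frac{d^2}{n}\le\eps,\qquad \eta^{1-d}<\lambda\le\frac nq,\qquad
C\ge\frac{2(d+1)!}{\eps^2}.
\end{equation}

We write $\spn$ for the affine span, $[d]$ for $\{1,\dots,d\}$ and $T-i$ for
$T\setminus\{i\}$. Given $x=(x_1,\dots,x_d)\in X^d$ and $T\subseteq[d]$, put
\[
F_T=\spn\{x_t:t\in T\},\qquad N_T=|F_T\cap X|,\qquad F=F_{[d]},\qquad N=N_{[d]}.
\]
A $d$-tuple or $d$-set is \textit{IGP} (in general position) if it spans a hyperplane. A
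coplanar $(d+1)$-set is \textit{critical} if all of its $d$-subsets are IGP. We say that
\begin{itemize}
\item $x$ is \textit{rich} if it is IGP and $N\ge\lambda$;
\item $T$ is \textit{balanced} (for $x$) if $|T|\ge2$ and $N_{T-i}\le\eta N_T$ for every
$i\in T$.
\end{itemize}
Whether $T$ is balanced depends only on the points $x_t$ with $t\in T$.

All probabilities refer to the following experiment: \emph{choose $x$ uniformly from
$X^d$, and then choose $u$ uniformly from $F\cap X$.} Thus an outcome $(x,u)$ has
probability $n^{-d}/N$.

\subsection{Basic properties and tools}

If $x$ is IGP, then each $y\in F$ can be written uniquely as $y=\sum_t c_tx_t$ with
$\sum_tc_t=1$. The \textit{support} of $y$ is the nonempty set
$\supp(y)=\{t:c_t\ne0\}$. For IGP $x$ we have the following standard facts.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} $y\in F_T$ if and only if $\supp(y)\subseteq T$. Hence
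$F_S\cap F_T=F_{S\cap T}$ for all $S,T\subseteq[d]$.
\item\label{F2} If $j\in T$ and $y\in F_T\setminus F_{T-j}$, then replacing $x_j$ by $y$
changes neither $F_T$ nor $F$. (Since $c_j\ne0$, we can solve for $x_j$.) In particular,
if $\supp(y)=[d]$, then $\{x_1,\dots,x_d,y\}$ is a critical coplanar $(d+1)$-set.
\end{enumerate}

To control degrees we use the colouring of Graham and Sloane~\cite{GS}.

\begin{lemma}\label{lem:thin}
Let $Y$ be a finite set with $|Y|\ge\lambda$. Every family $\cC$ of $(d+1)$-subsets of
$Y$ has a subfamily $\cS$ with $|\cS|\ge\lambda|\cC|/|Y|$ and $\Delta_d(\cS)\le\lambda$.
\end{lemma}

\begin{proof}
Identify $Y$ with $\mathbb{Z}/|Y|\mathbb{Z}$ and colour each member of $\cC$ by the sum
of its elements. A $d$-set lies in at most one member of each colour. Keep the $\lambda$
largest of the $|Y|$ colour classes.
\end{proof}

\section{Proof outline}\label{sec:outline}

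If a constant fraction of the $(d+1)$-subsets of $X$ are coplanar (the ``structure''
case), then Lemma~\ref{lem:thin} with $Y=X$ proves Theorem~\ref{thm:strong}. Otherwise
(the ``randomness'' case) we apply the lemma to the critical coplanar sets inside each
hyperplane. Different hyperplanes do not interfere, because any $d$ points of a critical
set determine its hyperplane. To see that the resulting family is large, we need $u$ to
have full support with probability bounded away from zero.

This follows from two observations. First, the support of $u$ very rarely splits a
balanced set. Second, with probability bounded away from zero, $[d]$ is covered by
balanced sets that have an element in common. A nonempty set that splits none of them
must be all of $[d]$.

\section{The resampling lemma}\label{sec:resample}

\begin{lemma}[Resampling Lemma]\label{lem:resample}
Let $i,j$ be distinct elements of $T\subseteq[d]$. Call an outcome $(x,u)$
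\emph{bad} if $x$ is IGP, $T$ is balanced, $j\in\supp(u)$ and $i\notin\supp(u)$. Then the
probability of a bad outcome is at most $2\eta$.
\end{lemma}

\begin{proof}
Partition the outcomes with $x$ IGP into classes according to the data
\[
(x_t)_{t\ne j},\qquad F_T,\qquad u.
\]
These data determine $F_{T-j}$ and $F=\spn(F_T\cup F_{[d]-j})$. Within a class only $x_j$
varies, and by~\ref{F2} it ranges over exactly the set $(F_T\setminus F_{T-j})\cap X$. So
the class consists of $N_T-N_{T-j}$ outcomes, all with the same probability $n^{-d}/N$.

Consider a class that contains a bad outcome. As $T$ is balanced for that outcome, the
class has at least $(1-\eta)N_T\ge N_T/2$ members. For every bad outcome in the class we
have $j\in\supp(u)\subseteq[d]-i$, so \ref{F1} and~\ref{F2} give
\[
F_{T-i}\;=\;F_T\cap F_{[d]-i}\;=\;F_T\cap\spn\bigl(\{x_t:t\ne i,j\}\cup\{u\}\bigr).
\]
The right-hand side depends only on the class. Hence all bad outcomes in the class have
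the same flat $F_{T-i}$. This flat contains $x_j$, and it contains at most $\eta N_T$
points of $X$ because $T$ is balanced. Therefore at most $\eta N_T$ members of the class
are bad, which is a fraction of at most $2\eta$.
\end{proof}

\section{The ``randomness'' case}\label{sec:random}

In this section we assume that $X$ contains fewer than $\eps n^{d+1}/(d+1)!$ coplanar
$(d+1)$-sets.

\begin{lemma}\label{lem:rich}
The tuple $x$ is rich with probability at least $1-3\eps$.
\end{lemma}

\begin{proof}
Choose one more point $x_{d+1}\in X$, uniformly and independently. If $x$ is not IGP,
then $x_1,\dots,x_{d+1}$ either contain a repeated point or form a coplanar $(d+1)$-set.
These events have probability at most $d^2/n\le\eps$ and at most $\eps$, respectively.

Now fix $x_1,\dots,x_{d-1}$ spanning a $(d-2)$-flat. This flat lies in $q+1$ hyperplanes.
Those with fewer than $\lambda$ points of $X$ together cover at most
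$(q+1)\eps n/(2q)\le\eps n$ points of $X$. If $x$ is IGP but not rich, then $x_d$ is one
of these points, which has probability at most $\eps$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is $k\in\{2,\dots,d\}$ such that, with probability at least $8\eps$, the sets
$T_\ell=\{1,\dots,k-1,\ell\}$ for $k\le\ell\le d$ are all balanced.
\end{lemma}

\begin{proof}
Suppose that $x$ is rich. Then $N_{[d]}>\eta^{1-d}$ by~\eqref{eq:constants}, so there is
a minimal nonempty $T\subseteq[d]$ with $N_T>\eta^{1-|T|}$. We have $|T|\ge2$, since
$N_{\{t\}}=1$ for all $t$. Minimality gives $N_{T-i}\le\eta^{2-|T|}<\eta N_T$ for every
$i\in T$, so $T$ is balanced.

By Lemma~\ref{lem:rich}, $x$ is rich with probability at least $1/2$. Hence some fixed
subset of $[d]$, say of size $k\ge2$, is balanced with probability at least $2^{-d-1}$.
By symmetry the same holds for each $T_\ell$.

We finish with the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.
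Given $x_1,\dots,x_{k-1}$, the events ``$T_\ell$ is balanced'' are independent and have
a common probability $\rho=\rho(x_1,\dots,x_{k-1})$. There are at most $d-1$ of them, so
by Jensen's inequality they all hold with probability at least
\[
\E[\rho^{d-1}]\;\ge\;(\E[\rho])^{d-1}\;\ge\;2^{-(d+1)(d-1)}\;=\;8\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:full}
With probability at least $4\eps$, the tuple $x$ is rich and $\supp(u)=[d]$.
\end{lemma}

\begin{proof}
Take the sets $T_\ell$ from Lemma~\ref{lem:cover}. There are at most $d^3$ triples
$(T_\ell,i,j)$ with $i,j\in T_\ell$ distinct. By Lemmas~\ref{lem:resample},
\ref{lem:rich} and~\ref{lem:cover}, with probability at least
$8\eps-3\eps-2\eta d^3=4\eps$, every $T_\ell$ is balanced, $x$ is rich, and the outcome is
bad for none of these triples. In that event $\supp(u)$ contains every $T_\ell$ that it
meets. The support is nonempty and the sets $T_\ell$ cover $[d]$, so it contains some
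$T_\ell$, and in particular the element $1$. It therefore meets every $T_\ell$, and so it
equals $[d]$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:strong}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By~\eqref{eq:constants} and $\lambda\ge\eps n/(2q)$, it is enough to find a family $\cS$
of coplanar $(d+1)$-sets in $X$ with $|\cS|\ge\eps\lambda n^d/(d+1)!$ and
$\Delta_d(\cS)\le\lambda$.

\textbf{Case 1.} $X$ contains at least $\eps n^{d+1}/(d+1)!$ coplanar $(d+1)$-sets.
Applying Lemma~\ref{lem:thin} to them, with $Y=X$, gives the required family.

\textbf{Case 2.} $X$ contains fewer. Let $H$ range over the hyperplanes with
$|H\cap X|\ge\lambda$, and let $\cC_H$ be the family of critical coplanar $(d+1)$-subsets
of $H\cap X$. By~\ref{F2}, each outcome in Lemma~\ref{lem:full} is an ordering of a member
of some $\cC_H$. Such an ordering has probability $n^{-d}/|H\cap X|$, so
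\[
\frac{(d+1)!}{n^d}\sum_H\frac{|\cC_H|}{|H\cap X|}\;\ge\;4\eps .
\]
Apply Lemma~\ref{lem:thin} to each $\cC_H$, with $Y=H\cap X$, and let $\cS$ be the union
of the resulting subfamilies. Every $d$-subset of a member of $\cC_H$ spans $H$. Hence the
subfamilies are disjoint, and any given $d$-set lies in members of at most one of them. It
follows that $\Delta_d(\cS)\le\lambda$ and
\[
|\cS|\;\ge\;\lambda\sum_H\frac{|\cC_H|}{|H\cap X|}\;\ge\;\frac{4\eps\lambda n^d}{(d+1)!}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cS$ from Theorem~\ref{thm:strong}, so that (i) holds. For $1\le j\le d$, a $j$-set
lies in at most $n^{d-j}$ subsets of $X$ of size $d$. Thus
\[
\Delta_j(\cS)\;\le\;n^{d-j}\Delta_d(\cS)\;\le\;n^{d+1-j}q^{-1}\;\le\;
n^{d+1-j}q^{-\frac{d+1-j}{d}}.
\]
Since also $\Delta_{d+1}(\cS)\le1$, this proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

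\begin{itemize}
\item The bounds $\Delta_j(\cS)\le n^{d+1-j}/q$ for $1\le j\le d$ are best possible, up
to constant factors, for a family of size $\Omega(n^{d+1}/q)$. Indeed, averaging gives
$\Delta_j(\cS)\ge|\cS|/n^j$ for every family $\cS$ of $(d+1)$-subsets of $X$.

\medskip
\item The order of the field was used only in Lemma~\ref{lem:rich}, and \ref{F1}
and~\ref{F2} hold in any simple matroid once supports are defined through fundamental
circuits. So the same proof gives Theorem~\ref{thm:strong} for every simple matroid of
rank $d+1$ on $n\ge Cq$ elements in which each flat of rank $d-1$ lies in at most $q+1$
hyperplanes, with ``dependent'' in place of ``coplanar''.
\end{itemize}

\end{document}
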